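# Conserved diffraction poles and an unbounded hierarchy of length scales in the physical aging of glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent measurements on a metallic glass assigned primary aging to medium-range order and secondary aging to short-range order, and suggested that a structural hierarchy underlies the hierarchy of relaxation times. Here we prove such a hierarchy for atomic mixtures with finite-range interactions that age through local events. The proof holds for any quench depth, in a column of any finite cross-section. We show that aging cannot move the complex poles of the structure factor. Beyond a front, the pair distribution function keeps the wavelength and coherence length of the parent liquid, and only its amplitude and phase evolve. As a result, the time needed to equilibrate pair correlations grows at least linearly with distance, and no finite set of structural signatures describes the whole approach to equilibrium. For a spatially confined secondary process the front stalls, leaving an excess free energy that we bound from below. A solvable model gives the front position in terms of measurable quantities. The work is theoretical, and its predictions have not yet been tested.

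## Introduction

A glass held at constant temperature slowly releases enthalpy while its diffraction pattern sharpens. How far in space this reordering has progressed at a given time is much harder to establish. Baraldi *et al.* [1] recently followed Pd$_{42.5}$Cu$_{30}$Ni$_{7.5}$P$_{20}$ over almost six decades in time and found

$$\Delta H=k_1\Delta S_1+k_2(\Delta S_2-c\,\Delta S_1),\tag{1}$$

where $\Delta H$ is the released enthalpy and $\Delta S_{1,2}$ are the changes near the first two peaks of the structure factor $S(Q)$. They attributed the first term to primary relaxation and medium-range order (MRO), and the second to secondary relaxation and short-range order (SRO). Earlier work showed that the MRO coherence length freezes at the glass transition while the SRO does not [2,3]. In simulated equilibrium liquids, the Van Hove function relaxes more slowly at larger distances [4]. These findings concern particular systems. They leave open how many structural stages there are and what sets the length scale of each.

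In this work, we answer these questions from the locality of the dynamics. The central result is a conservation law for the poles of $S(Q)$. It requires no closure approximation, linear response, or detailed balance.

As a model, we take any finite mixture of atoms with hard cores, which may be arbitrarily small. The remaining interactions are bounded and translation invariant, may be many-body, and have a range below $\sigma$. The atoms fill a column that is infinite along $x$ and has a periodic $L\times L$ cross-section. Crystallization can be suppressed by a finite-range energy penalty. The system starts as an equilibrium *parent liquid* and ages at fixed density and composition. All proofs are given in the Methods.

## Results

### Damped waves in the pair distribution function

We first define the measured quantity. Let $f(x)=\sum_j b_j\varphi(x-x_j)$ be the scattering density along the column. Here $b_j$ are scattering weights, and $\varphi$ is a smooth, even, normalized window supported in $|x|\le\varepsilon$. With number density $\rho$ and $\tilde f=-2f'/(\rho L^2\langle b\rangle^2)$,

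$$G(r)\equiv\langle f(0)\tilde f(r)\rangle=\frac2\pi\int_0^\infty Q\,S(Q)\,\hat\varphi(Q)^2\sin(Qr)\,dQ .\tag{2}$$

For $r>2\varepsilon$ this is the usual reduced pair distribution function (PDF), with $Q$ along the column and a modification function $\hat\varphi^2$.

Equilibrium correlations are sums of damped waves $e^{iz_nr}$, whose complex wave numbers $z_n=Q_n+i\kappa_n$ appear as poles of $S(Q)$ [5]. We define the *modes* $z_n$ of the parent through its transfer operator. Only finitely many lie below any given decay rate.

Fix a rate $\kappa_*>0$ different from every $\kappa_n$, and a rate $\theta>\kappa_*$. Let $\mathcal Y$ be the finite-dimensional space spanned by the parent's waves with $\kappa_n<\kappa_*$, including polynomial prefactors for degenerate modes. Below, $M$, $m$, $m'$, $r_0$ and $h$ denote positive constants. They may depend on the equilibrium liquids and on $L,\varphi,\kappa_*,\theta$, but never on the dynamics or the aging time.

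The aged configuration is a translation-covariant function of the parent configuration and the thermal noise. The noise is homogeneous, independent of the parent, and independent between disjoint regions. Let $\mathbb E_d$ denote the average conditioned on the parent atoms and the noise within $|x|\le d$. We say that the aged state has *reach* $R$ if

$$\|f(0)-\mathbb E_df(0)\|\le 2\|f\|_\infty\,e^{-\theta(d-R)}\quad\text{for all }d\ge R,\tag{3}$$

and likewise for $\tilde f$. Here $\|\cdot\|$ is the root-mean-square norm, and $\|f\|_\infty$ is the bound imposed by the hard cores. The reach is thus the distance from which the aged density at one position has gathered information.

**Theorem 1 (conservation of poles).** *For every aged state of reach $R$ there is a $Y\in\mathcal Y$ such that*

$$|G(r)-Y(r)|\le M e^{-\kappa_*(r-2R)}\quad\text{for all }r\ge0.\tag{4}$$

*Hence $QS(Q)\hat\varphi(Q)^2$ continues meromorphically to $|\mathrm{Im}\,Q|<\kappa_*$, with poles only at the parent values $\pm z_n$.*

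Aging can therefore change the weight of a mode, but cannot shift a mode or create a new one.

In a dense liquid the slowest modes are normally one simple pair, $z_0=Q_0+i/\xi_0$ and $-\bar z_0$. This pair produces the first diffraction peak and the MRO oscillation $\mathrm{Re}[A_0e^{iz_0r}]$. Placing $\kappa_*$ between this pair and the next mode gives

$$G(r)=\mathrm{Re}\big[g\,A_0e^{iz_0r}\big]+O\big(e^{-\kappa_*(r-2R)}\big),\qquad |g|\le Me^{2R/\xi_0}.\tag{5}$$

The entire thermal history enters the MRO tail through one complex gain $g$.

### Primary relaxation and the ordering front

We next consider general *local dynamics*. Events are attempted at random, at a rate $\gamma$ per unit volume. Each attempt may rearrange the atoms in a ball of radius $\ell$, according to any random rule that depends on the contents of the ball and respects the hard cores. The rule may vary in time, so arbitrary temperature programs, heterogeneous barriers, and facilitation are included. The reach then grows at most linearly:

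$$R(t)=R_0+vt,\qquad v=\frac{16\pi\gamma\ell^3}{3\theta}\,e^{4\theta\ell}.\tag{6}$$

The speed $v$ is a crude upper bound, but it is independent of $L$.

Primary relaxation leads toward the equilibrium liquid at the aging temperature. We assume that this liquid has an oscillatory tail,

$$G_\infty(r)=\mathrm{Re}\big[A_\infty e^{iz_\infty r}\big]+o(e^{-r/\xi_\infty}),\qquad z_\infty=Q_\infty+i/\xi_\infty,$$

with $A_\infty\neq0$ and $Q_\infty\ne0$, and that $z_\infty$ is not a mode of the parent. The last condition is automatic if cooling makes the coherence length exceed every decay length of the parent. Growth of the coherence length on cooling is well documented in metallic liquids [3].

Choose $\kappa_*>1/\xi_\infty$ and set $\chi=1-1/(\kappa_*\xi_\infty)$.

**Theorem 2 (ordering front).** *Every state of reach $R$ satisfies*

$$\max_{r\le r'\le r+h}|G(r')-G_\infty(r')|\ \ge\ m\,e^{-r/\xi_\infty}\quad\text{for all }r\ge\frac{2R+r_0}{\chi}.\tag{7}$$

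The right-hand side is a fixed fraction of the equilibrium oscillation. We call the PDF equilibrated at $r$ when its error falls below this fraction. Equations (6) and (7) show that this takes a time

$$t_{\rm eq}(r)\ \ge\ \frac{\chi r-r_0-2R_0}{2v}.\tag{8}$$

Structural equilibration times thus grow without limit with pair distance, even if there is only one kind of elementary event.

**Corollary (no finite set of signatures).** *Suppose that local dynamics brings $G(r,t)$ to $G_\infty(r)$ at every $r$. Then no representation*

$$G(r,t)=G(r,0)+\sum_{i=1}^{N}a_i(t)\,G_i(r)$$

*with finite $N$ holds for all $r$ and $t$, whatever the functions $a_i$ and $G_i$.*

A two-signature description may be accurate in a finite window, but it is a truncation of an infinite hierarchy.

A solvable model shows the front explicitly. We use Cook's linear relaxation equation for $S(Q)$ [6], with a Lorentzian first peak of fixed center and a mobility that may depend on time in any way. The PDF then approaches its equilibrium form behind a front at $r=\Lambda$ and has the form of Eq. (5) ahead of it. If $X$ is the completed fraction of the change in peak height,

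$$\Lambda=\frac{\ln g}{1/\xi_0-1/\xi_\infty}=\xi_\infty\Big(1+\frac{\xi_\infty}{\xi_0}\Big)\ln\frac1{1-X}.\tag{9}$$

For constant mobility $\Lambda\propto t$, which is the scaling allowed by Eq. (8).

Within the model, Eq. (9) converts a peak-height curve, of the kind approximated by $\Delta S_1(t)$ in Ref. [1], into a length with no adjustable parameter. After a shallow quench, the front lies at about $1.4\,\xi_0$ when the peak height has relaxed halfway, and at about $4.6\,\xi_0$ when it has relaxed by 90%.

### Confined dynamics and secondary relaxation

We now turn to secondary relaxation, which we model as motion within islands of mobility in a frozen matrix [7]. Suppose that the islands do not interact. Suppose also that each island, together with the neighborhood that determines its location and its events, has diameter at most $D$. The aged $f(0)$ and $\tilde f(0)$ then depend only on the region $|x|\le D+\varepsilon$. Equation (3) holds with $R=D+\varepsilon$ for every $\theta$ and at all times, even after the islands have fully relaxed.

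Theorems 1 and 2 now hold uniformly in time. A confined process leaves $Q_0$ and $\xi_0$ exactly unchanged, however much enthalpy it releases, and its front stalls. Since $\kappa_*$ is unrestricted, $\chi$ can be taken arbitrarily close to 1, at the cost of changing the constants.

The stalled front has a thermodynamic consequence.

**Theorem 3 (trapped free energy).** *Under the assumptions of Theorem 2, the Helmholtz free energy per atom of a state of reach $R$ exceeds its equilibrium value at the aging temperature by*

$$\Delta F\ \ge\ m'\exp\Big(-\frac{4R}{\chi\,\xi_\infty}\Big).\tag{10}$$

Equivalently, $R\ge(\chi\xi_\infty/4)\ln(m'/\Delta F)$. The free energy that a process leaves behind therefore bounds its spatial extent from below.

Confinement does not require the first diffraction peak to stay fixed, because it does not force $g=1$. For example, independent bounded displacements of the atoms have bounded reach, yet they multiply the whole MRO tail by a Debye–Waller factor evaluated at $z_0$.

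This matters for the interpretation of Eq. (1). Call its two terms $H_\alpha$ and $H_\beta$. For any $\lambda<1$, set $H_\beta'=H_\beta/(1-\lambda)$ and $H_\alpha'=H_\alpha-\lambda H'_\beta$. Then

$$\Delta H=H'_\alpha+H'_\beta,\qquad k_1\Delta S_1=H'_\alpha+\lambda H'_\beta .$$

This decomposition has the same secondary relaxation times and activation energy, but its secondary process contributes to the first peak. The choice $\lambda=0$ in Ref. [1] is supported by the extrapolated primary kinetics. It follows neither from Eq. (1) nor from confinement.

A test that does not depend on $\lambda$ follows from Eq. (5). With $\Delta G$ the change from the parent PDF, define

$$W(r)=\Delta G(r+a)+e^{-a/\xi_0}\Delta G(r),\qquad a=\pi/Q_0 .\tag{11}$$

Since $e^{iz_0a}=-e^{-a/\xi_0}$, this filter removes the parent wave for every value of $g$. Ahead of the front only faster-decaying terms remain. After full equilibration, the filter instead leaves the wave

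$$\mathrm{Re}\big[A_\infty(e^{iz_\infty a}-e^{iz_0a})e^{iz_\infty r}\big].$$

The range of $r$ over which $W$ has acquired this form saturates for a confined process and keeps growing for a primary one. For the alloy of Ref. [1], $a\approx1.1$ Å, and PDF oscillations have been resolved beyond 20 Å [3].

## Discussion

The results above turn the hierarchy suggested in Ref. [1] into a theorem for a broad class of glass formers, and they refine its interpretation. Earlier equilibration at short distances does not by itself demonstrate a second process, since Eq. (8) imposes it on a single process too. The separate activation energy found in Ref. [1] is independent evidence for a second process. Saturation of the front would show that this process is confined.

The conservation law is also consistent with several other observations. It explains how the coherence length can freeze while the first shell continues to change [2]. In addition, a complex gain displaces the maximum of a Lorentzian peak by $\xi_0^{-1}\tan(|\arg g|/2)$ without changing $Q_0$. For $Q_0\xi_0$ of order ten, a phase of a few milliradians would suffice for the relative shift of order $10^{-4}$ that Ref. [1] could not relate to density. Finally, a single fictive temperature has long been known to be insufficient in general [8], although it can describe the first-peak position after small temperature jumps [9]. The Corollary shows that no finite number of additive signatures suffices for the full PDF.

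Our arguments build on earlier ideas. Light-cone bounds limit the spreading of correlations in quantum systems [10] and imply that finite-depth channels cannot lengthen a correlation length [11]. They have also been used to bound circuit depth through mismatched correlations [12] or excess energy [13]. Montanari and Semerjian used a related argument to bound equilibrium relaxation times of glassy models from below by a point-to-set length [14]. In crystals, Krivoglaz showed that bounded defects rescale Bragg peaks without broadening them [15], and Theorem 1 is an amorphous counterpart of that rule. What we add is the conservation of the complex modes of an interacting liquid during nonlinear aging, with an error uniform in the dynamics, together with its consequences for diffraction and free energy.

The results have several limits:

- The constants may depend on $L$, and we have not controlled the limit $L\to\infty$. Whether the asymptotic regime begins inside the experimental window remains to be measured.
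- The identification of secondary relaxation with confined islands is a physical hypothesis, and Eq. (9) is specific to the solvable model.
- Long-range elastic fields, which may matter in metallic glasses [9], are excluded. Uniform densification is harmless, since it rescales $r$ and preserves $Q_0\xi_0$.
- Reach is counted from an equilibrium state and so includes the cooling stage. The cleanest test is a rapid jump from a well-equilibrated supercooled liquid.

In conclusion, a glass that ages through local events acquires its new coherence length only behind a front. The front advances at a bounded speed during primary relaxation and stalls during confined secondary relaxation. Its position gives each process a structural length scale that total scattering can in principle measure.

## Methods

### Modes of the equilibrium liquid

Divide the column into slabs of thickness $\sigma$, so that only neighboring slabs interact. The hard cores bound the number of atoms in a slab, so the grand-canonical reference measure $\nu$ on slab configurations is finite. The empty slab $\emptyset$ has positive weight.

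The transfer kernel $K(\omega,\omega')\ge0$ is bounded, and $K(\omega,\emptyset)$ and $K(\emptyset,\omega')$ are bounded away from zero. The kernel of $K^2$ is therefore bounded away from zero. By the Perron–Frobenius–Jentzsch theorem, $K$ has a leading eigenvalue $\lambda_0$ with left and right eigenfunctions $\psi_L,\psi_R$ that are bounded above and away from zero.

The Gibbs state is the stationary Markov chain with one-slab law $\mu=\psi_L\psi_R\,\nu$. It is unique and hence invariant under all translations. Its transition density with respect to $\mu$ is

$$\frac{K(\omega,\omega')}{\lambda_0\,\psi_R(\omega)\,\psi_L(\omega')},$$

which is bounded. The probability of a step to $\emptyset$ is bounded below, so the chain is uniformly ergodic.

Let $\eta_x$ be the configuration in $(x-\sigma,x]$, translated to the origin. It is a stationary Markov process in the continuous variable $x$. Its semigroup $P_x$ on $L^2(\mu)$ is strongly continuous, because translations act continuously in mean square. It is compact for $x\ge\sigma$, because $P_\sigma$ has a bounded kernel.

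Restrict $P_x$ to functions that have zero mean and are invariant under lateral translations. The modes are defined by the eigenvalues $iz_n$ of its generator $\mathcal A$.

We use the spectral theorem for eventually compact semigroups (Ref. [16], Sec. V.3). It states that each right half-plane contains finitely many spectral points of the generator, all eigenvalues of finite multiplicity, and that the growth bound on the complementary subspace is set by the remaining spectrum. Let $\Pi$ be the spectral projection onto the modes with $\kappa_n<\kappa_*$. Then

$$\|P_y-e^{y\mathcal A}\Pi\|\le Me^{-\kappa_*y}\ \ (y\ge0),\qquad \|e^{y\mathcal A}\Pi\|\le Me^{-\kappa_*y}\ \ (y\le0).\tag{12}$$

The second bound holds because $\mathcal A$ acts on the range of $\Pi$ as a finite matrix with all $\kappa_n<\kappa_*$.

### Conservation of poles

Set $d_k=R+k\sigma$ and decompose the aged density as

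$$f_0=\mathbb E_{d_0}f(0)-\langle f\rangle,\qquad f_k=(\mathbb E_{d_k}-\mathbb E_{d_{k-1}})f(0)\quad(k\ge1).$$

Define $\tilde f_l$ in the same way, and let $\tilde f_l(r)$ be its translate by $r$. Conditional averaging does not increase the norm, so Eq. (3) gives

$$\|f_k\|,\ \|\tilde f_k\|\le Me^{-\theta k\sigma}.\tag{13}$$

Since $\langle\tilde f\rangle=0$, we have $G(r)=\sum_{k,l}C_{kl}(r)$ with $C_{kl}(r)=\langle f_k\tilde f_l(r)\rangle$.

Let $y=r-d_k-d_l$. If $y>0$, the two factors involve noise from disjoint regions, so they are independent once the parent is given. Averaging over the noise leaves one function of the parent in $x\le d_k$ and another in $x\ge r-d_l$. The Markov property then gives

$$C_{kl}(r)=(u_k,P_y\tilde u_l)_\mu,\qquad u_k=\mathbb E[f_k\mid\eta_{d_k}],\quad \tilde u_l=\mathbb E[\tilde f_l\mid\eta_{-d_l}].$$

These functions do not depend on $r$, have zero mean, and are laterally invariant. They satisfy $\|u_k\|\le\|f_k\|$ and $\|\tilde u_l\|\le\|\tilde f_l\|$.

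For every $r$, define $Y_{kl}(r)=(u_k,e^{y\mathcal A}\Pi\tilde u_l)_\mu$, which belongs to $\mathcal Y$. Then

$$|C_{kl}(r)-Y_{kl}(r)|\le M\|f_k\|\|\tilde f_l\|e^{-\kappa_*y}.$$

For $y>0$ this is the first bound in Eq. (12). For $y\le0$ it follows from the second bound and $|C_{kl}|\le\|f_k\|\|\tilde f_l\|$.

By Eq. (13), the right-hand side is at most

$$Me^{-\kappa_*(r-2R)}\,e^{-(\theta-\kappa_*)(k+l)\sigma},$$

which is summable over $k$ and $l$. The series $Y=\sum Y_{kl}$ therefore converges pointwise, and its sum lies in the finite-dimensional space $\mathcal Y$. This proves Eq. (4).

The sine transform of $e^{iz_nr}$ is $Q/(Q^2-z_n^2)$, and polynomial prefactors only raise the order of these poles. The transform of the remainder is analytic for $|\mathrm{Im}\,Q|<\kappa_*$. This completes the proof of Theorem 1.

For a simple mode with projection $\Pi_0$, the coefficient of $e^{iz_0r}$ is

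$$\sum_{k,l}e^{-iz_0(d_k+d_l)}(u_k,\Pi_0\tilde u_l)_\mu .$$

Its modulus is at most $Me^{2R/\xi_0}$, which gives Eq. (5).

### Reach of local dynamics

We use the standard path count for interacting particle systems (compare Ref. [14]). A chain is a sequence of attempts at decreasing times in $[0,t]$. Its first ball meets $|x|\le\varepsilon$, and each subsequent ball meets the preceding one. Only attempts belonging to a chain can affect $f(0)$.

Let $V_1=2(\varepsilon+\ell)L^2$ and $V=32\pi\ell^3/3$. The mean number of chains of length $n$ is at most $(V_1/V)(\gamma Vt)^n/n!$. This is summable, so the dynamics is well defined.

A chain of length $n$ stays within $|x|\le\varepsilon+2n\ell$. The probability $p_d$ that some chain leaves $|x|\le d$ therefore obeys

$$p_d\le\frac{V_1}{V}\sum_n\frac{(\gamma Vt)^n}{n!}\,e^{2\theta(2n\ell+\varepsilon-d)}\le\frac{V_1}{V}\exp\big[\gamma Vte^{4\theta\ell}-2\theta(d-\varepsilon)\big].$$

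If no chain leaves, $f(0)$ equals the value obtained by running only the attempts whose balls lie in $|x|\le d$. The conditional average is the best mean-square predictor, so

$$\|f(0)-\mathbb E_df(0)\|\le2\|f\|_\infty\sqrt{p_d}.$$

The same holds for $\tilde f$. This is Eq. (3) with the reach of Eq. (6) and $R_0=\varepsilon+(2\theta)^{-1}\ln(1+V_1/V)$.

### Bound on the front

Let $p$ be the monic polynomial whose roots are $e^{-i\bar z_\infty\delta}$ and the numbers $e^{iz_n\delta}$ with $\kappa_n<\kappa_*$, counted with multiplicity. Since $z_\infty$ differs from $-\bar z_\infty$ and from every $z_n$, we can choose $\delta>0$ small enough that $p(e^{iz_\infty\delta})\ne0$.

Let $\mathcal D$ be $p$ evaluated on the shift $r\mapsto r+\delta$, and set $h=\delta\deg p$. The operator $\mathcal D$ annihilates $\mathcal Y$ and the complex conjugate of $e^{iz_\infty r}$. Hence there are positive constants $m_1$ and $M_1$ such that

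$$|\mathcal DG_\infty(r)|\ge2m_1e^{-r/\xi_\infty}\ \ \text{for large }r,\qquad|\mathcal DG(r)|\le M_1e^{-\kappa_*(r-2R)},\tag{14}$$

where the second bound follows from Theorem 1.

The second bound is at most $m_1e^{-r/\xi_\infty}$ once $\kappa_*(\chi r-2R)\ge\ln(M_1/m_1)$. For sufficiently large $r_0$ and $\chi r\ge2R+r_0$, we thus have

$$|\mathcal D(G-G_\infty)(r)|\ge m_1e^{-r/\xi_\infty}.$$

Dividing by the sum of the absolute values of the coefficients of $p$ proves Theorem 2.

For the Corollary, a finite representation would make the span of the functions $G(\cdot,t)$ finite-dimensional, and therefore closed under pointwise limits. Then $G_\infty$ would be a finite linear combination of PDFs at finite times. Each of these has finite reach by Eq. (6), so $\mathcal DG_\infty=O(e^{-\kappa_*r})$. This contradicts the first bound in Eq. (14), because $\kappa_*>1/\xi_\infty$.

### Bound on the free energy

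Fix $r$ and let $Z=\int_0^{N\sigma}f(x)\tilde f(x+r)\,dx$. Its mean is $N\sigma G(r)$, and it depends on $N'=N+O(1)$ consecutive slabs. Changing one slab alters the bounded integrand on a set of length at most $2(\sigma+2\varepsilon)$. It therefore changes $Z$ by at most a constant $c_0$, independent of $r$ and $N$.

For a function with such bounded differences, evaluated on a uniformly ergodic Markov chain, McDiarmid's inequality takes the form (Ref. [17], Sec. 2)

$$\ln\big\langle e^{s(Z-\langle Z\rangle_\infty)}\big\rangle_\infty\le Cc_0^2s^2N'\quad\text{for all real }s.$$

Here $C$ depends only on the mixing time of the chain, which we take to be the equilibrium liquid at the aging temperature $T$.

Let $I_{N'}$ be the relative entropy of the aged state with respect to this liquid on these slabs. The Gibbs variational inequality gives

$$sN\sigma\,[G(r)-G_\infty(r)]\le I_{N'}+Cc_0^2s^2N'.$$

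The equilibrium density of the slabs is a product of factors $K/\lambda_0$ and two boundary factors with bounded logarithms. Therefore $k_BT\,I_{N'}/N'$ tends to the excess grand potential per slab. The two states have equal densities of every species, so this limit is $\rho L^2\sigma\,\Delta F$.

Dividing by $N$, taking $N\to\infty$, and optimizing over $s$ yields

$$\sup_r|G(r)-G_\infty(r)|^2\le\frac{4Cc_0^2\rho L^2}{\sigma}\,\frac{\Delta F}{k_BT}.$$

Inserting Eq. (7) at $r=(2R+r_0)/\chi$ proves Theorem 3.

### Calculation of the front in the solvable model

Cook's equation has the form $\partial_tS=-\Gamma(t)(S-S_\infty)/S_\infty$, where we neglect the variation of the mobility $\Gamma$ across the peak. Let $q=Q-Q_0$. Take $S_0$ and $S_\infty$ to be the Lorentzians in $q$ whose Fourier transforms are the PDF envelopes $A_0e^{-|r|/\xi_0}$ and $A_\infty e^{-|r|/\xi_\infty}$.

With the reduced time $t^*=\int_0^t\Gamma\,dt'/S_\infty(Q_0)$, the solution is

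$$S=S_\infty+(S_0-S_\infty)\,e^{-t^*(1+q^2\xi_\infty^2)} .$$

At $q=0$ this gives $X=1-e^{-t^*}$.

In real space, the last factor is $e^{-t^*}$ times a convolution with a Gaussian of variance $w^2=2\xi_\infty^2t^*$. Completing the square gives the envelope

$$E(r,t)=A_\infty\big[e^{-r/\xi_\infty}-\Psi_{\xi_\infty}(r)\big]+gA_0\Psi_{\xi_0}(r),$$

where

$$g=\exp\Big[t^*\Big(\frac{\xi_\infty^2}{\xi_0^2}-1\Big)\Big],\qquad \Psi_\xi(r)=e^{-r/\xi}\,\Phi\Big(\frac rw-\frac w\xi\Big)+e^{r/\xi}\,\Phi\Big(-\frac rw-\frac w\xi\Big),$$

and $\Phi$ is the standard normal distribution function.

The product $e^{r/\xi}\Psi_\xi(r)$ rises to 1 around $r=w^2/\xi$, over a width $w$. We define $\Lambda$ as the midpoint of these positions for $\xi_0$ and $\xi_\infty$:

$$\Lambda=t^*\xi_\infty^2\Big(\frac1{\xi_0}+\frac1{\xi_\infty}\Big).$$

Eliminating $t^*$ in favor of $g$ or $X$ gives Eq. (9).
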